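\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\stot}{\sigma_{\mathrm{tot}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\isoto}{\xrightarrow{\sim}}

\begin{document}

\title{A direct construction of the Dito--Schapira algebra
for star-exponentials}
\author{Claude}
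\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a complex manifold. Dito and Schapira embedded the deformation
quantization algebra $\cW_{T^*X}$ in an algebra $\cW^t_{T^*X}$ which has a
symbol calculus, carries an action of quantized symplectic transformations,
and contains $\exp(t\hbar^{-1}P)$ for every $P$ of order zero. We give a
short proof of their theorem. We realize $\cW^t_{T^*X}$ inside
$\cW_{T^*X}[[t]]$ by a single growth condition. Products, invariance and
exponentials then all follow from one elementary inequality for the Leibniz
product.
\end{abstract}

\section*{Introduction}

The star-exponential $\exp(t\hbar^{-1}P)$ of \cite{BFFLS} involves powers of
$\hbar$ which are unbounded in both directions, and such series cannot be
multiplied in general. Dito and Schapira \cite{DS} overcame this difficulty
for the sheaf $\cW_{T^*X}$ of analytic deformation quantization of \cite{PS}.
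They constructed a filtered algebra $\cW^t_{T^*X}$ of which $\cW_{T^*X}$ is
a retract, determined its graded ring and its total symbols, and showed that
symplectic transformations can be locally quantized on it
\cite[Th.~4.2]{DS}. This algebra contains the exponentials of the operators
of order $0$ \cite[Prop.~6.2]{DS}.

The only proof of these results that we know of is the original one, which
is summarized in \cite{Sc}. There the algebra is a first proper direct image
of the sheaf of operators with a holomorphic parameter $s$, and its product
is a convolution. Its sections are described with the help of Siu's theorem
on Stein neighborhoods. The symbol calculus takes two long series of
estimates, one for the product and one for the Laplace transform
\cite[Lem.~1.9, Th.~1.13]{DS}. Invariance requires quantized transformations
with a parameter, and the exponential requires the invertibility of $s-P$,
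that is, the theorem of Boutet de Monvel and Kr\'ee \cite{BK}.

In this paper we prove the same results without any of these steps. The
observation is that a formal series in $t$ presents no problem of
multiplication. We set $v=t\hbar^{-1}$ and consider the series
$\sum_nP_nv^n/n!$ whose coefficients $P_n\in\cW_{T^*X}(0)$ grow at most
geometrically. The bound $\binom nk\leq2^n$ shows that their symbols are
exactly those of \cite{DS}. We measure the growth by explicit norms on
Taylor coefficients, for which the inequality
\[
\|f\star g\|_r\leq\|f\|_{2r}\,\|g\|_r
\]
can be checked on monomials. It gives the product and the exponential at
once. It also shows that \emph{every} quantized symplectic transformation of
$\cW_{T^*X}$ is bounded, hence extends to $\cW^t_{T^*X}$. From microlocal
analysis we use only the properties of $\cW_{T^*X}$ recalled in
Theorem~\ref{th:W}, which are also the starting point of \cite{DS}.
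Cohomology appears only in Section~\ref{sec:laplace}, where we check that
our algebra is the one of \cite{DS}.

Several ingredients have antecedents. Our growth condition occurs as an
intermediate Cauchy estimate in the proof of \cite[Th.~1.13]{DS}. Norms with
factorial weights go back to \cite{BK}, and an inequality with different
norms on the two factors can be found in \cite[Prop.~A.1]{De}. The idea of
estimating $f$ through the operator $f(x,u+\hbar\partial_x)$ is
Sj\"ostrand's (\cite{Sj}, see also \cite[\S2.2]{HS}), and the grading in
which $\hbar$ has degree $2$ is the one used by Fedosov \cite{Fe}. For germs
in one degree of freedom, and relying on \cite{BK}, Garay \cite[\S2.1]{Ga}
constructs evolution operators as convergent series in a time variable, which
he then divides by $\hbar$. The majorant argument in
Proposition~\ref{pr:product} is of the kind he uses there.

\section{Symbols}

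\subsubsection*{The sheaf $\cO^\hbar_Z$ and tame sequences}

Let $Z$ be a complex manifold. A section of $\cO^\hbar_Z(0)$ on an open set
$U$ is a series $\sum_{k\geq0}a_k\hbar^k$, $a_k\in\cO_Z(U)$, such that on
each compact subset of $U$ one has $|a_k|\leq C^{k+1}k!$ for some constant
$C$. One sets $\cO^\hbar_Z(m)=\hbar^{-m}\cO^\hbar_Z(0)$, and $\cO^\hbar_Z$
is the union of these sheaves. When $Z$ is a point, this is the field $\kk$.

\begin{definition}\label{def:tame}
A sequence $a_n=\sum_ka_{n,k}\hbar^k$ ($n\geq0$) of sections of
$\cO^\hbar_Z(0)$ on $U$ is \emph{tame} if for each compact $K\subset U$
there is $C\geq1$ such that
\begin{equation}\label{eq:tame}
\sup_K|a_{n,k}|\leq C^{n+k+1}k!\quad\text{for all }n,k\geq0.
\end{equation}
\end{definition}

This is a local condition, and it is stable under differentiation by
Cauchy's inequalities. Since
\begin{equation}\label{eq:shift}
k!\leq(k+1)!\leq2^kk!,
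\end{equation}
a sequence $(a_n)$ in $\cO^\hbar_Z(0)$ is tame if and only if $(\hbar a_n)$
is.

\subsubsection*{The sheaf $\cO^{t,\hbar}_Z$}

We recall the symbols of \cite[Def.~1.8]{DS}.

\begin{definition}\label{def:Ot}
A section of $\cO^{t,\hbar}_Z(m)$ on $U$ is a series
$f=\sum_{j\in\Z}f_j(t,z)\hbar^{-j}$, whose coefficients are germs of
holomorphic functions along $\{0\}\times U\subset\C\times U$, with the
following property. For each compact $K\subset U$ there are
$\eta,C,\varepsilon,M,R>0$ such that every $f_j$ is holomorphic near
$\{|t|\leq\eta\}\times K$ and, on this set,
\begin{align}
|f_j(t,z)|&\leq C\varepsilon^{-j}(-j)!&&\text{if }j<0,\label{eq:neg}\\
|f_j(t,z)|&\leq M(R|t|)^{j-m}/(j-m)!&&\text{if }j\geq m.\label{eq:pos}
\end{align}
The union of these sheaves is denoted by $\cO^{t,\hbar}_Z$.
\end{definition}

Throughout the paper, $v$ stands for $t\hbar^{-1}$.

\begin{proposition}\label{pr:symbols}
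Taylor expansion in $t$ identifies $\cO^{t,\hbar}_Z(m)$ with the subsheaf of
$\cO^\hbar_Z[[t]]$ formed by the series
$\hbar^{-m}\sum_{n\geq0}a_nv^n/n!$ with $(a_n)$ tame.
\end{proposition}

\begin{proof}
Condition \eqref{eq:pos} involves only $j-m$. By \eqref{eq:shift}, a shift
of the index changes only the constants in \eqref{eq:neg}. We may therefore
assume $m=0$.

\smallskip\noindent
(i) Write $f_j=\sum_nf_{j,n}(z)t^n$, and set $w_j=(-j)!$ for $j\leq0$ and
$w_j=1/j!$ for $j\geq0$. The conditions of Definition~\ref{def:Ot} are
equivalent to
\begin{equation}\label{eq:coeff}
f_{j,n}=0\ \text{ for }n<j,\qquad
\sup_K|f_{j,n}|\leq C^{n+|j|+1}w_j,
\end{equation}
for each compact $K$ and some $C\geq1$ depending on $K$. Indeed,
\eqref{eq:pos} forces the vanishing, and Cauchy's inequalities on
$|t|=\eta$ give the bound. Conversely, apply \eqref{eq:coeff} to a compact
neighborhood of $K$. There the series $f_j$ converges for $|t|<1/C$, and for
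$|t|\leq1/(2C)$ we get
\[
|f_j|\leq2\,C^{|j|+1}w_j\,(C|t|)^{\max(j,0)},
\]
which gives both \eqref{eq:neg} and \eqref{eq:pos}.

\smallskip\noindent
(ii) Put $k=n-j$ and $a_{n,k}=n!f_{j,n}$, so that
$f=\sum a_{n,k}\hbar^kv^n/n!$. The vanishing in \eqref{eq:coeff} says that
only indices $k\geq0$ occur. For these, $n!\,w_j/k!$ equals $\binom nk$ if
$k\leq n$ and $\binom kn^{-1}$ if $k\geq n$, so it lies between $2^{-n-k}$
and $2^{n+k}$. Moreover, each of $n+|j|$ and $n+k$ is at most twice the
other. Hence the bound in \eqref{eq:coeff} is equivalent to \eqref{eq:tame},
up to a change of $C$.
\end{proof}

\subsubsection*{The Leibniz product}

Let $(x,u)$ be the coordinates of $\C^d\times\C^d$. The Leibniz product is
\begin{equation}\label{eq:leibniz}
f\star g=\sum_{\alpha\in\N^d}\frac{\hbar^{|\alpha|}}{\alpha!}\,
\partial_u^\alpha f\cdot\partial_x^\alpha g.
\end{equation}
We first consider it on $\C[[x,u,\hbar]]$. Give $x_i$ and $u_i$ degree $1$,
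and $\hbar$ degree $2$. Then degrees add under $\star$. For
$f=\sum f_{\alpha\beta k}\,x^\alpha u^\beta\hbar^k$ and $r>0$, set
\begin{equation}\label{eq:norm}
\|f\|_r=\sum_{\alpha,\beta,k}|f_{\alpha\beta k}|\,
\frac{\alpha!}{(|\alpha|+k)!}\,r^{|\alpha|+|\beta|+2k}\ \in[0,+\infty].
\end{equation}
This is a nondecreasing function of $r$.

\begin{lemma}\label{le:key}
One has $\|fg\|_r\leq\|f\|_r\|g\|_r$ and
$\|f\star g\|_r\leq\|f\|_{2r}\|g\|_r$.
\end{lemma}

\begin{proof}
These are weighted $\ell^1$-norms, so we may assume that
$f=x^\alpha u^\beta\hbar^k$ and $g=x^{\alpha'}u^{\beta'}\hbar^{k'}$. The
first inequality then reads
\[
\prod_{i=1}^d\binom{\alpha_i+\alpha'_i}{\alpha_i}
\leq\binom{|\alpha|+k+|\alpha'|+k'}{|\alpha|+k},
\]
and follows from Vandermonde's identity. Next, by \eqref{eq:norm}, the
operator $\hbar\partial_{x_i}$ either kills a monomial or multiplies its
norm by $r$. Multiplication by $u_i$ also multiplies the norm by $r$. So
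$u_i+\hbar\partial_{x_i}$ has operator norm at most $2r$. Since
$f\star g=x^\alpha\hbar^k(u+\hbar\partial_x)^\beta g$, we obtain
\[
\|f\star g\|_r\leq\|x^\alpha\hbar^k\|_r\,(2r)^{|\beta|}\,\|g\|_r
\leq\|f\|_{2r}\|g\|_r.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:criterion}
For a sequence $(a_n)$ in $\C[[x,u,\hbar]]$, the following are equivalent:
\begin{enumerate}[{\rm(a)}]
\item it is the Taylor expansion of a tame sequence on a neighborhood of
$0\in\C^{2d}$;
\item $|(a_n)_{\alpha\beta k}|\leq C^{n+|\alpha|+|\beta|+k+1}k!$ for some
$C$ and all $n,\alpha,\beta,k$;
\item $\|a_n\|_r\leq C^{n+1}$ for some $r,C>0$ and all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the multinomial formula,
\begin{equation}\label{eq:multi}
\frac{\alpha!}{(|\alpha|+k)!}\leq\frac1{k!}
\leq(d+1)^{|\alpha|+k}\frac{\alpha!}{(|\alpha|+k)!}.
\end{equation}
Thus (c) implies (b). So does (a), by Cauchy's inequalities. Conversely, (b)
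gives (a) on a small polydisc, and (c) for small $r$, by summing geometric
series.
\end{proof}

In particular, the stalk $A$ of $\cO^\hbar_{\C^{2d}}(0)$ at the origin
consists of the series with $\|f\|_r<\infty$ for some $r$, and it is an
algebra for $\star$. As \eqref{eq:leibniz} is invariant under translations,
any point of $\C^{2d}$ may serve as the origin.

\begin{proposition}\label{pr:product}
Let $Z$ be open in $\C^{2d}$, and let $f$ and $g$ be sections of
$\cO^{t,\hbar}_Z(m)$ and $\cO^{t,\hbar}_Z(m')$.
\begin{enumerate}[{\rm(i)}]
\item The product $f\star g$, computed in $\cO^\hbar_Z[[t]]$, belongs to
$\cO^{t,\hbar}_Z(m+m')$.
\item Its coefficient of $\hbar^{-l}$ is
\begin{equation}\label{eq:coeffprod}
\sum_{i+j-|\alpha|=l}\frac1{\alpha!}\,
\partial_u^\alpha f_i\cdot\partial_x^\alpha g_j,
\end{equation}
and each point of $\{0\}\times Z$ has a neighborhood on which all these
series converge normally.
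\end{enumerate}
The same holds for the commutative product $fg$, keeping only $\alpha=0$.
\end{proposition}

\begin{proof}
We may assume $m=m'=0$ and work near the origin. Write
$f=\sum a_nv^n/n!$ and $g=\sum b_nv^n/n!$, with
$\|a_n\|_{2r},\|b_n\|_{2r}\leq C^{n+1}$.

\smallskip\noindent
(i) We have $f\star g=\sum c_nv^n/n!$ with
$c_n=\sum_i\binom ni\,a_i\star b_{n-i}$. By Lemma~\ref{le:key},
$\|c_n\|_r\leq2^nC^{n+2}$, so $(c_n)$ is tame.

\smallskip\noindent
(ii) Let $f^+$ and $g^+$ be obtained by replacing every coefficient of $f$
and $g$, as series in $(t,x,u,\hbar^{\pm1})$, by its modulus. The norms do
not change, so (i) applies to $f^+\star g^+$. Hence the coefficient of
$\hbar^{-l}$ in $f^+\star g^+$ is a power series in $(t,x,u)$ which
converges on a polydisc independent of $l$. This power series is what one
gets by expanding every term of \eqref{eq:coeffprod} into products of
monomials and taking the moduli of their coefficients. Therefore
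\eqref{eq:coeffprod} converges normally on smaller polydiscs, and its sum
may be computed monomial by monomial.

\smallskip
The proof for $fg$ is identical.
\end{proof}

Taking symbols independent of $u$, we see that $\cO^{t,\hbar}_Z$ is a
commutative filtered $\kk$-algebra for every complex manifold $Z$, the
coefficient of $\hbar^{-l}$ in $fg$ being $\sum_{i+j=l}f_ig_j$. This is the
product used in \cite{DS}.

\section{The algebra $\cW_{T^*X}$}

Let $X$ be a complex manifold of dimension $d$. We use the following facts
about the sheaf $\cW_{T^*X}$ of \cite{PS}.

\begin{theorem}[\cite{PS}]\label{th:W}
\begin{enumerate}[{\rm(i)}]
\item $\cW_{T^*X}$ is a sheaf of filtered $\kk$-algebras, and the principal
symbol $\sigma_0\colon\cW_{T^*X}(0)\to\cO_{T^*X}$ induces an isomorphism of
graded rings $\gr\cW_{T^*X}\simeq\cO_{T^*X}[\hbar,\hbar^{-1}]$.
\item If $X$ is affine, that is, open in $\C^d$, the total symbol is a
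filtered $\kk$-linear isomorphism
$\stot\colon\cW_{T^*X}\isoto\cO^\hbar_{T^*X}$. It carries the product to
$\star$ and reduces to $\sigma_0$ modulo $\hbar$.
\item A symplectic isomorphism $\psi$ between open subsets of $T^*X$ and
$T^*Y$ locally admits a \emph{quantization}, that is, an isomorphism of
filtered $\kk$-algebras $\Psi\colon\psi_*\cW_{T^*X}\isoto\cW_{T^*Y}$ such
that $\sigma_0(\Psi P)=\sigma_0(P)\circ\psi^{-1}$.
\end{enumerate}
\end{theorem}

\subsubsection*{Tame sequences of operators}

No continuity of $\Psi$ is asserted in (iii). The next lemma shows that it
is automatic.

\begin{lemma}\label{le:bounded}
Let $\Psi$ be an endomorphism of the $\C[\hbar]$-algebra $(A,\star)$ such
that the series $\Psi(x_i)$ and $\Psi(u_i)$ have no constant term. For each
$r>0$ there is $\rho>0$ such that $\|\Psi f\|_\rho\leq\|f\|_r$ for all
$f\in A$.
\end{lemma}

\begin{proof}
(i) Set $\delta=r/(d+1)$. The norms $\|\Psi(x_i)\|_{2\rho}$ and
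$\|\Psi(u_i)\|_{2\rho}$ tend to $0$ with $\rho$. Choose $\rho\leq\delta$ so
that they are all at most $\delta$. For $g\in A$ we have
$x^\alpha u^\beta\hbar^kg=x^\alpha\star g\star u^\beta\star\hbar^k$, hence
\begin{equation}\label{eq:Psi}
\Psi(x^\alpha u^\beta\hbar^kg)
=\Psi(x)^{\star\alpha}\star\Psi(g)\star\Psi(u)^{\star\beta}\star\hbar^k.
\end{equation}
Take $g=1$ and remove the factors one at a time from the left, using
Lemma~\ref{le:key}. With \eqref{eq:multi}, this gives
\[
\|\Psi(x^\alpha u^\beta\hbar^k)\|_\rho
\leq\delta^{|\alpha|+|\beta|}\|\hbar^k\|_\rho
\leq\frac{\delta^{|\alpha|+|\beta|+2k}}{k!}
\leq\|x^\alpha u^\beta\hbar^k\|_r.
\]
The inequality is thus proved for polynomials.

\smallskip\noindent
(ii) Let $f\in A$ and denote by $f_{<N}$ its part of degree $<N$. Each
monomial of $f-f_{<N}$ is divisible by a monomial of degree $N$ or $N+1$.
Grouping the terms accordingly, we write $f-f_{<N}$ as a finite sum of
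series $x^\alpha u^\beta\hbar^kg$ with $|\alpha|+|\beta|+2k\geq N$. Here
$g\in A$, by Lemma~\ref{le:criterion}~(b) and \eqref{eq:shift}. By
\eqref{eq:Psi}, $\Psi(f-f_{<N})$ has no term of degree $<N$. Therefore
\[
\|(\Psi f)_{<N}\|_\rho\leq\|\Psi(f_{<N})\|_\rho\leq\|f_{<N}\|_r\leq\|f\|_r,
\]
and we let $N$ tend to infinity.
\end{proof}

Read a quantization of $\psi$ on the stalks at $p$ and $\psi(p)$, through
total symbols and with these points as origins. It fixes $\hbar$, and the
principal symbols of $\Psi(x_i)$ and $\Psi(u_i)$ vanish at $\psi(p)$. So
Lemma~\ref{le:bounded} applies, and condition (c) of
Lemma~\ref{le:criterion} is preserved. The same is true of the map which
relates the total symbols in two coordinate systems on $X$. We have proved:

\begin{proposition}\label{pr:invariance}
Call a sequence of sections of $\cW_{T^*X}(0)$ \emph{tame} if, locally, the
sequence of its total symbols is tame. This notion does not depend on the
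coordinates, and every quantization of a symplectic isomorphism preserves
it.
\end{proposition}

\section{The algebra $\cW^t_{T^*X}$}

\begin{definition}\label{def:Wt}
Let $\cW^t_{T^*X}(0)$ be the subsheaf of $\cW_{T^*X}[[t]]$ formed by the
series $\sum_{n\geq0}P_nv^n/n!$, where $(P_n)$ is a tame sequence in
$\cW_{T^*X}(0)$. We set $\cW^t_{T^*X}(m)=\hbar^{-m}\cW^t_{T^*X}(0)$ and
denote by $\cW^t_{T^*X}$ the union of this increasing family of sheaves.
\end{definition}

As in \cite{DS}, let $\cO^{\exp v}_Z$ be the sheaf whose sections on $U$ are
the holomorphic functions $\varphi(z,v)$ on $U\times\C$ which, over each
compact subset of $U$, satisfy $|\varphi|\leq Ce^{R|v|}$ for some $C,R>0$.

The following is \cite[Th.~4.2]{DS}. The agreement of
Definition~\ref{def:Wt} with the definition given there is
Proposition~\ref{pr:laplace} below.

\begin{theorem}\label{th:main}
\begin{enumerate}[{\rm(i)}]
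\item $\cW^t_{T^*X}$ is a filtered $\kk$-algebra in which $t$ is central,
and $\gr\cW^t_{T^*X}\simeq\cO^{\exp v}_{T^*X}[\hbar,\hbar^{-1}]$.
\item The inclusion $\iota\colon\cW_{T^*X}\to\cW^t_{T^*X}$ of the constant
series and the evaluation $\res\colon\cW^t_{T^*X}\to\cW_{T^*X}$ at $t=0$ are
morphisms of filtered $\kk$-algebras, and $\res\circ\,\iota$ is the
identity.
\item Let $\psi$ be a symplectic isomorphism between open subsets of $T^*X$
and $T^*Y$. Locally there is an isomorphism of filtered $\kk$-algebras
$\Psi^t\colon\psi_*\cW^t_{T^*X}\isoto\cW^t_{T^*Y}$ which acts on the graded
rings by composition with $\psi^{-1}$. In fact, every quantization $\Psi$ of
$\psi$ extends to such an isomorphism.
\item If $X$ is affine, $\stot$ extends to a filtered $\kk$-linear
isomorphism $\cW^t_{T^*X}\isoto\cO^{t,\hbar}_{T^*X}$. The symbol of a
product is given by \eqref{eq:leibniz}, the products on the right being
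those of $\cO^{t,\hbar}_{T^*X}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with (iv). Applied to each coefficient, $\stot$ is an isomorphism
of algebras from $\cW_{T^*X}[[t]]$ to $(\cO^\hbar_{T^*X}[[t]],\star)$. By
Proposition~\ref{pr:symbols}, it maps $\cW^t_{T^*X}(m)$ onto
$\cO^{t,\hbar}_{T^*X}(m)$. Proposition~\ref{pr:product} gives the Leibniz
formula, together with its convergence.

\smallskip\noindent
(i) By (iv) and Proposition~\ref{pr:product}, applied in charts,
$\cW^t_{T^*X}$ is a filtered subring of $\cW_{T^*X}[[t]]$. A sequence with
finitely many nonzero terms is tame, so this subring contains
$\cW_{T^*X}[t]$, and in particular $\kk$ and $t$. Consider the ring morphism
\[
\cW^t_{T^*X}(0)\to\cO_{T^*X}[[v]],\qquad
\sum P_nv^n/n!\mapsto\sum\sigma_0(P_n)v^n/n!.
\]
Its kernel is $\hbar\,\cW^t_{T^*X}(0)$, by \eqref{eq:shift}. Its image is
the sheaf of series $\varphi=\sum c_nv^n/n!$ with $|c_n|\leq C^{n+1}$
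locally, since in a chart we may take $\stot(P_n)=c_n$. This sheaf is
$\cO^{\exp v}_{T^*X}$. Indeed, the bound on the $c_n$ gives
$|\varphi|\leq Ce^{C|v|}$. Conversely, if $|\varphi|\leq Ce^{R|v|}$, then
Cauchy's inequality on $|v|=n/R$ gives $|c_n|\leq C(eR)^n$. Multiplying by
the powers of $\hbar$, we obtain the graded ring.

\smallskip\noindent
(ii) is clear from the definition.

\smallskip\noindent
(iii) Locally there is a quantization $\Psi$, by Theorem~\ref{th:W}. Set
$\Psi^t(\sum P_nv^n/n!)=\sum\Psi(P_n)v^n/n!$. This is an isomorphism between
the $\kk$-algebras of formal series in $t$. By
Proposition~\ref{pr:invariance}, applied to $\Psi$ and $\Psi^{-1}$, it maps
$\cW^t_{T^*X}(m)$ onto $\cW^t_{T^*Y}(m)$. Its effect on the graded rings is
given by $\sigma_0(\Psi P_n)=\sigma_0(P_n)\circ\psi^{-1}$.
\end{proof}

\begin{remark}
The assignment $\Psi\mapsto\Psi^t$ respects composition and sends $\Ad(P)$
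to $\Ad(\iota P)$. Hence the data which glue the algebras $\cW$ into an
algebroid on a complex symplectic manifold \cite{PS} glue the algebras
$\cW^t$ as well.
\end{remark}

\section{The Laplace transform and the algebra $\cW^s_{T^*X}$}
\label{sec:laplace}

Let us recall the definitions of \cite[\S\S3--4]{DS}. The sheaf
$\cW_{\C\times T^*X}$ consists of the operators with a central holomorphic
parameter $s\in\C$. In a chart, the total symbol identifies it with
$\cO^\hbar_{\C\times T^*X}$. Denoting by $q$ the projection which forgets
$s$, one sets $\cW^s_{T^*X}=R^1q_!\cW_{\C\times T^*X}$, filtered by the
sheaves $R^1q_!\cW_{\C\times T^*X}(m)$. An operator $F(s)$ defined for
$|s|\gg0$ has a class $[F]$ in $\cW^s_{T^*X}$. On such classes, the
integration morphism and the convolution product are
\[
\res[F]=\frac1{2\pi i}\oint F(s)\,ds,\qquad
[F]*[G]=\Bigl[\frac1{2\pi i}\oint F(s-s')\circ G(s')\,ds'\Bigr].
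\]
The integrals are taken over a large circle, on each coefficient of the
total symbol, and in the second one $|s|$ is large compared with the radius.
One also sets $\iota(P)=[P/s]$. The algebra called $\cW^t_{T^*X}$ in
\cite{DS} is $\cW^s_{T^*X}$, with the total symbol obtained by replacing
$s^{-n-1}$ by $v^n/n!$.

\begin{proposition}\label{pr:laplace}
The map $\cL(F)=\sum_{n\geq0}\res(s^nF)\,v^n/n!$ is an isomorphism of
filtered $\kk$-algebras from $\cW^s_{T^*X}$ to the algebra $\cW^t_{T^*X}$ of
Definition~\ref{def:Wt}. It commutes with $\iota$, $\res$ and total symbols.
\end{proposition}

\begin{proof}
The formula defines a $\kk$-linear morphism to $\cW_{T^*X}[[t]]$, so we may
argue on stalks, with $X$ affine. Since $R^1q_!$ commutes with filtered
inductive limits, it is enough to treat sections of order $0$.

\smallskip\noindent
(i) Let $Z$ be a complex manifold, and let $\cI$ be the sheaf of holomorphic
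functions on $\PP^1\times Z$ which vanish on $\{s=\infty\}$. Over a polydisc
of $Z$, the \v{C}ech complex of $\cI$ for the Stein covering
$\{s\neq\infty\}$, $\{s\neq0\}$ is exact, by Laurent expansion. So all the
direct images of $\cI$ on $Z$ vanish. The long exact sequence for the closed
subset $\{s=\infty\}$ and its complement then shows that $F\mapsto[F]$ is an
isomorphism
\[
\cI|_{\{\infty\}\times Z}\isoto R^1q_!\cO_{\C\times Z}.
\]

\smallskip\noindent
(ii) Take $Z=T^*X\times\C_y$. The substitution $\hbar^k\mapsto y^k/k!$
identifies $\cO^\hbar_{\C\times T^*X}(0)$ with the sheaf of germs
$\cO_{\C\times Z}|_{y=0}$, and $R^1q_!$ commutes with restriction to $y=0$.
By (i), a germ of $\cW^s_{T^*X}(0)$ at $p$ is the class of a unique series
$F=\sum_{n\geq0}P_ns^{-n-1}$, with $\stot(P_n)=\sum_ka_{n,k}\hbar^k$,
subject to the sole condition that $\sum a_{n,k}\,s^{-n-1}y^k/k!$ be
holomorphic near $(\infty,p,0)$. By Cauchy's inequalities, this condition
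says that $(P_n)$ is tame near $p$. Since $\res[s^nF]=P_n$, we find
\[
\cL\Bigl[\sum P_ns^{-n-1}\Bigr]=\sum P_nv^n/n!.
\]
Thus $\cL$ is bijective in each order, and commutes with $\iota$, $\res$ and
total symbols. It is multiplicative by termwise integration, because
\[
\frac1{2\pi i}\oint\frac{ds'}{(s-s')^{n+1}(s')^{l+1}}
=\binom{n+l}{n}\frac1{s^{n+l+1}},\qquad
\frac{v^n}{n!}\,\frac{v^l}{l!}=\binom{n+l}{n}\frac{v^{n+l}}{(n+l)!}.
\qedhere
\]
\end{proof}

\section{Applications}

We conclude with the star-exponential \cite[Prop.~6.2]{DS}.

\begin{proposition}\label{pr:exp}
Let $P$ be a section of $\cW_{T^*X}(0)$ on an open set $U$. Then
$\exp(t\hbar^{-1}P)=\sum_{n\geq0}P^nv^n/n!$ is a section of
$\cW^t_{T^*X}(0)$ on $U$. If $X$ is affine, its total symbol is
$\sum_{n\geq0}(t\hbar^{-1}\stot(P))^{\star n}/n!$.
\end{proposition}

\begin{proof}
Take a point of $U$ as the origin of a chart, set $f=\stot(P)$, and choose
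$r$ with $\|f\|_{2r}<\infty$. By Lemma~\ref{le:key},
$\|f^{\star n}\|_r\leq\|f\|_{2r}^n$. Hence $(P^n)$ is tame. The formula for
the symbol holds because $\stot$ acts on each coefficient.
\end{proof}

\begin{remark}
Under $\cL$, this section corresponds to the class of
$\sum_nP^ns^{-n-1}=(s-P)^{-1}$, which is the definition of the exponential
in \cite{DS}. The invertibility of $s-P$ for $|s|\gg0$ is here a consequence
of the construction. It is also immediate that
$\Psi^t(\exp(t\hbar^{-1}P))=\exp(t\hbar^{-1}\Psi(P))$ for every quantization
$\Psi$.
\end{remark}

\end{document}
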